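\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathscr A}
\newcommand{\NGV}{N_{\mathrm{GV}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
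\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sEnd}{\mathcal E\!\mathit{nd}}

\title{Semisimple Deformations of Contraction Algebras\\
via One-Forms on the Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(A\) be the basic contraction algebra of a flopping contraction \(X\to Y\) of a smooth complex threefold, with any number of exceptional curves. Bi proved that \(A\) deforms to exactly one semisimple algebra, that the Gopakumar--Vafa invariants give its matrix blocks and the ranks of the curve projectors, and that \(A\) is a smooth point of the scheme of algebra laws. Karmazyn and Pan proved this for one curve. Both proofs compute the cocenter of \(A\) through universal flops and deformed preprojective algebras.

We give a short proof of the full theorem. It rests on an isomorphism \(A/[A,A]\cong H^1(X,\Omega^1_X)\). The dimension of the right side is constant in a deformation of the flop, because every one-form on \(X\) comes from \(Y\). Flatness of the deformed contraction algebra and uniqueness of the semisimple fibre are both deduced from this count.
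\end{abstract}

\section{Introduction}

A generic deformation of a smooth threefold flop breaks the exceptional locus into disjoint \((-1,-1)\)-curves. It turns the contraction algebra of \cite{DW} into a product of matrix algebras, one for each curve \cite[Theorem~4.2]{HT}, \cite[Theorem~3.1]{Kawamata}. Wemyss conjectured that no other semisimple algebra can be reached, even by a deformation that does not come from geometry; see \cite[Questions~1.1--1.2]{JS}. This was proved for one curve in \cite{KP} and for any number of curves in \cite{Bi}. We give a short proof of the main theorem of \cite{Bi}.

Let \(f\colon X\to Y\) be a projective flopping contraction of a smooth complex threefold. Fix a point \(p\in Y\) whose reduced fibre is a curve \(C=\bigcup_{i\in J}C_i\), and let \(\widehat X\to\Spec\widehat\cO_{Y,p}\) be the completion of \(f\) at \(p\). For each \(i\) there is a unique line bundle \(L_i\) on \(\widehat X\) with \(\deg_{C_j}L_i=\delta_{ij}\). A minimal generating set of \(H^1(\widehat X,L_i^{-1})\) defines an extension
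\begin{equation}
\label{eq:extension}
 0\longrightarrow\cO^{\oplus r_i}\longrightarrow P_i\longrightarrow L_i\longrightarrow0,
\end{equation}
and \(P=\cO\oplus\bigoplus_iP_i\) is a tilting bundle \cite[Theorem~3.5.5 and Corollary~3.2.8]{VdB}. Write \(e_0\) and \(e_i\) for the projectors onto \(\cO\) and \(P_i\). The \emph{basic contraction algebra} is
\[
 A=\End(P)/(e_0).
\]
Duality identifies it with the algebra defined from \(\End(P^\vee)^{\mathrm{op}}\).

\subsection*{The semisimple fibre and the schemes of algebra laws}

An algebra is \emph{marked} if it is given orthogonal idempotents \((e_i)_{i\in J}\) with sum \(1\). Put \(E=\bigoplus_{i\in J}\C e_i\subset A\). For a nonzero \(\beta\in\mathbb N^J\), let \(n_\beta\) be the genus-zero Gopakumar--Vafa invariant of the class \(\sum_i\beta_i[C_i]\); its definition is recalled in Subsection~\ref{subsec:family}. It vanishes unless \(\beta\) is a restricted positive root \cite[Theorem~1.2]{NW}. Set
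\[
 s_\beta=\sum_i\beta_i,\qquad \NGV=\sum_\beta n_\beta,\qquad
 S_E=\prod_\beta\End_\C\Bigl(\bigoplus_{i\in J}\C^{\beta_i}\Bigr)^{\times n_\beta},
\]
and mark \(S_E\) by the projections onto the summands \(\C^{\beta_i}\).

Let \(d=\dim A\). Denote by \(X_d\) the scheme of associative multiplications on the vector space \(A\) for which \(1\) is the identity. Let \(X_E\subset X_d\) be the closed subscheme on which left and right multiplication by each \(e_i\) is the same as in \(A\). Changes of basis that preserve these data act on each scheme.

\begin{theorem}[{\cite[Theorem~1.2]{Bi}}]
\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a finite free marked \(\C[u]\)-algebra \(\mathscr P\) with marked isomorphisms \(\mathscr P/(u)\cong A\) and \(\mathscr P[u^{-1}]\cong S_E\otimes\C[u,u^{-1}]\). In particular \(e_i\) has rank \(\beta_i\) on each factor indexed by \(\beta\).
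\item Let \(\mathscr D\) be a finite free \(\C[[t]]\)-algebra with special fibre \(A\) and semisimple geometric generic fibre. For any lifts of the \(e_i\), that fibre has the matrix factors and projector ranks of \(S_E\). In particular it has \(\sum_{s_\beta=m}n_\beta\) factors of size \(m\).
\item \(\dim HH_0(A)=\dim Z(A)=\NGV\). The schemes \(X_d\) and \(X_E\) are smooth at \(A\), and in each of them the only irreducible component through \(A\) is the orbit closure of \(S_E\).
\end{enumerate}
\end{theorem}

\subsection*{Relation to earlier work}

The main difficulty is the formula \(\dim HH_0(A)=\NGV\). Both \cite{Bi} and \cite{KP} lift a universal contraction algebra to a Cartan subalgebra, where it becomes a corner of a deformed preprojective algebra. They present its cocenter by a square matrix whose determinant is a product of roots, descend this presentation, and restrict it to the arc classifying the flop. Bi's presentation uses the calculations of Etingof--Rains and Etingof--Latour--Rains and a localization sequence for Ginzburg algebras. That of Karmazyn and Pan uses the vector fields tangent to the root hyperplanes. We replace this entire computation by Propositions~\ref{prop:cocenter} and~\ref{prop:count}. We also do without bimodule periodicity and Tate duality, which enter Bi's tangent calculation.

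We have not found the isomorphism \(HH_0(A)\cong H^1(X,\Omega_X^1)\) in the literature. The tools behind it are standard: tilting on \(X\times X\) \cite{BH} and Calabi--Yau duality \cite{VdBduality,Ginzburg}. We make no claim of novelty for the dimension of \(H^1(X,\Omega^1_X)\). This group and its dual are familiar from the deformation theory of small resolutions \cite{Friedman,Namikawa}, and \cite[Section~4]{FL} expresses their dimension through the Du Bois invariants of \cite{Steenbrink}. We give a direct proof of the count that we need.

The other steps are known arguments, included with proofs. The relative algebra and its fibres are obtained as in \cite{HT} and \cite[Section~3]{Kawamata}. The orbit method is from \cite{JS}, with the tangent count of \cite{Bi,KP}; its marked form and the passage to a polynomial family follow \cite[Section~5]{Bi}. Symmetrizing traces are lifted in \cite[Lemma~4.4]{Bi} and \cite[Lemma~2.1]{KP} under the hypothesis that the relative algebra is free. Here the lifted trace is used to prove freeness.

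\subsection*{Outline of the proof}

Section~\ref{sec:family} extends \(P\) over the deformation that defines the \(n_\beta\). This gives a coherent algebra \(\sA\) on a disc, with central fibre \(A\) and all other fibres \(S_E\). Section~\ref{sec:cocenter} proves
\[
 \dim HH_0(A)=\dim H^1(X,\Omega^1_X)=\NGV,\qquad \dim HH^2(A)\le\dim HH^1(A).
\]
In Section~\ref{sec:uniqueness} the first formula shows that \(\sA\) is free, so \(A\) lies in the orbit closure of \(S_E\). The two formulas together bound the tangent dimension at \(A\) by the dimension of that orbit, and the theorem follows.

\paragraph{Conventions and standard facts.}
Threefolds are algebraic varieties.\footnote{Analytic and formal germs give nothing more. An isolated hypersurface singularity is algebraic. A small projective resolution of it is the blow-up of a reflexive module of rank one, and this module is defined on an \'etale neighbourhood by \cite[Th\'eor\`eme~3]{Elkik}.} The point \(p\) is an isolated hypersurface singularity and \(Rf_*\cO_X=\cO_Y\) \cite{Reid}. We shrink \(Y\) so that \(Y=\Spec R\), the map \(f\) is an isomorphism over \(Y\setminus\{p\}\), and \(\omega_X\cong\cO_X\). Put \(D=\Hom_\C(-,\C)\). The algebra \(A\) is symmetric, that is, \(A\cong DA\) as bimodules \cite[Theorem~2.6]{August}.

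We use GAGA, formal functions and Grothendieck's existence theorem without further comment. In particular, a coherent sheaf on an algebraic or analytic neighbourhood of \(C\) in \(X\) induces one on \(\widehat X\), whose cohomology groups are the completed stalks at \(p\) of the direct images. Since the fibres of our contractions have dimension at most one, coherent direct images vanish above degree one, and the first direct image is right exact.

\section{The relative contraction algebra and its fibres}
\label{sec:family}

We construct a family of algebras with the required fibres. Its flatness is left to Section~\ref{sec:uniqueness}.

\begin{proposition}
\label{prop:family}
On a disc \(\DD\ni0\) there is a coherent sheaf \(\sA\) of marked \(\cO_\DD\)-algebras whose fibre at \(0\) is \(A\) and whose fibre at every \(c\ne0\) is isomorphic to \(S_E\), as marked algebras.
\end{proposition}

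\subsection{The deformation that defines the invariants}
\label{subsec:family}

We use the same definition of \(n_\beta\) as \cite{Bi}, namely the curve count of \cite[Section~2]{BKL} and \cite[Sections~2.6 and~3.1]{NW}. These references construct a projective morphism \(F\colon\cX\to\cY\) of complex spaces over a disc \(\DD\), with fibres of dimension at most one, which has the following properties. Write \(t\) for the coordinate on \(\DD\) and \(F_c\colon\cX_c\to\cY_c\) for the restriction over \(t=c\).
\begin{enumerate}[label=(G\arabic*)]
\item The map \(\cX\to\DD\) is smooth, and \(F_0\) is the restriction of \(f\) over an analytic neighbourhood of \(p\).
\item \(F\) is an isomorphism outside a closed analytic subset \(\Sigma\subset\cY\), which is finite over \(\DD\) and meets \(\cY_0\) only at \(p\).
\item For \(c\ne0\), the points of \(\Sigma\cap\cY_c\) are ordinary double points of \(\cY_c\), and \(F_c\) is a small resolution of them.
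\end{enumerate}
By definition, \(n_\beta\) is the number of exceptional curves of \(F_c\) that are homologous to \(\sum_i\beta_i[C_i]\) in a small neighbourhood of \(C\), for small \(c\ne0\). A line bundle \(\cL\) defined near \(C\) has degree \(\sum_i\beta_i\deg_{C_i}\cL\) on such a curve. We need nothing else about the construction of \(F\). We freely shrink \(\cY\) around \(p\), and then \(\DD\) around \(0\) so that (G2) remains true.

For a vector bundle \(\cV\) on \(\cX\), with restriction \(\cV_c\) to \(\cX_c\), multiplication by \(t-c\) gives an exact sequence
\begin{equation}
\label{eq:les}
 F_*\cV\xrightarrow{t-c}F_*\cV\longrightarrow F_*\cV_c\longrightarrow
 R^1F_*\cV\xrightarrow{t-c}R^1F_*\cV\longrightarrow R^1F_*\cV_c\longrightarrow0.
\end{equation}
We regard a coherent sheaf supported on \(\Sigma\) as a coherent sheaf on \(\DD\), by finite pushforward.

\subsection{The matrix block at an ordinary double point}

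\begin{lemma}
\label{lem:node}
Let \(X'\) be a small resolution of \(\Spec R'\), where \(R'=\C[[x,y,z,w]]/(xy-zw)\), and let \(C'\) be its exceptional curve. Let \(V=\cO\oplus\bigoplus_{i\in J}V_i\) be a vector bundle on \(X'\) with \(H^1(X',\sEnd\,V)=0\). Put \(\beta_i=\deg V_i|_{C'}\) and assume \(\sum_i\beta_i>0\). Then \(\End(V)/(e_0)\cong\End_\C(\bigoplus_i\C^{\beta_i})\) as marked algebras.
\end{lemma}

\begin{proof}
Right exactness of \(H^1\) gives \(H^1(C',\sEnd\,V|_{C'})=0\). Hence the degrees of the line bundle summands of \(V|_{C'}\) differ by at most one. One of them is \(0\) and their sum is positive, so each is \(0\) or \(1\). Let \(L\) be the line bundle of degree one on \(X'\). For some \(a_i\), the bundles \(V_i\) and \(\cO^{\oplus a_i}\oplus L^{\oplus\beta_i}\) are then isomorphic on \(C'\). The conormal bundle of \(C'\) is \(\cO(1)^{\oplus2}\), so the obstructions to extending this isomorphism over the thickenings of \(C'\) lie in sums of groups \(H^1(\PP^1,\cO(m))\) with \(m\ge0\). These vanish, and \(V_i\cong\cO^{\oplus a_i}\oplus L^{\oplus\beta_i}\).

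The ideal \((e_0)\) consists of the maps that factor through a trivial bundle. It therefore suffices to show that \(\End(L)=R'\) becomes \(\C\) modulo such maps. In suitable coordinates \(H^0(L)\) is the ideal \((x,z)\), and \(H^0(L^{-1})\) is its inverse \(R'+R'w/x\). Their product is the maximal ideal \((x,z,w,y)\).
\end{proof}

\subsection{Extending the generator}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
We have \(R^2F_*\cO=0\) and \((R^2F_*\mathbb Z)_p=H^2(C,\mathbb Z)=\mathbb Z^J\). After shrinking, the exponential sequence thus gives line bundles \(\cL_i\) on \(\cX\) with \(\deg_{C_j}\cL_i=\delta_{ij}\). Let
\[
 0\longrightarrow\cO^{\oplus r_i}\longrightarrow\cP_i\longrightarrow\cL_i\longrightarrow0
\]
be the extension defined by a minimal generating set of \((R^1F_*\cL_i^{-1})_p\), and put \(\cP=\cO\oplus\bigoplus_i\cP_i\). By \eqref{eq:les}, these generators reduce modulo \(t\) to a minimal generating set. So the extension induces \eqref{eq:extension} on \(\widehat X\), and \(\cP\) induces \(P\).

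Apply \eqref{eq:les} to \(\cV=\sEnd\,\cP\). Since \(P\) is tilting, \(R^1F_*\cV_0=0\). By Nakayama's lemma \(R^1F_*\cV\) vanishes at \(p\), and hence everywhere after shrinking. Consequently, for all \(c\),
\begin{equation}
\label{eq:basechange}
 R^1F_*\cV_c=0,\qquad F_*\cV/(t-c)\cong F_*\cV_c.
\end{equation}
Let \(\sA\) be the quotient of the algebra \(F_*\cV\) by the ideal generated by \(e_0\). This ideal is the image of \(F_*\cP\otimes F_*\cP^\vee\), so \(\sA\) is coherent and supported on \(\Sigma\). It is marked by the projectors onto the \(\cP_i\).

By \eqref{eq:basechange}, the fibre of \(\sA\) at \(c\) is the product of the stalks of \(F_*\cV_c/(e_0)\) at the points of \(\Sigma\cap\cY_c\). These stalks have finite length, so they can be computed after completion. For \(c=0\) we obtain \(A\). For \(c\ne0\), the bundle \(\cP_i\) has degree \(\beta_i\) on an exceptional curve of class \(\beta\), because \(\det\cP_i=\cL_i\). Lemma~\ref{lem:node} applies by \eqref{eq:basechange}, and the product of the resulting blocks is \(S_E\).
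\end{proof}

\section{The cocenter and one-forms on the resolution}
\label{sec:cocenter}

This section contains the main step of the proof.

\begin{theorem}
\label{thm:numbers}
One has \(\dim HH_0(A)=\dim Z(A)=\NGV\) and \(\dim HH^2(A)\le\dim HH^1(A)\).
\end{theorem}

It is convenient to work on the variety \(X\). There is a tilting bundle \(T=\cO_X\oplus T'\) whose pullback to \(\widehat X\) is \(\cO^{\oplus a_0}\oplus\bigoplus_iP_i^{\oplus a_i}\), with all exponents positive \cite[Propositions~3.2.5 and~3.2.7, Theorem~3.5.5]{VdB}. Let \(e_0\) project onto \(\cO_X\), and put
\[
 \Lambda=\End_X(T),\qquad I=\Lambda e_0\Lambda,\qquad B=\Lambda/I.
\]
The finite \(R\)-module \(B\) is supported at \(p\), so it is unchanged by completion. Hence \(B\) is Morita equivalent to \(A\). In particular \(B\) is symmetric and has the same Hochschild homology and cohomology as \(A\). For a \(\Lambda\)-bimodule \(M\), we write \(H^n(\Lambda,M)\) and \(H_n(\Lambda,M)\) for the Hochschild groups over \(\C\).

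\subsection{Duality from the diagonal}

\begin{lemma}
\label{lem:diagonal}
For every \(\Lambda\)-bimodule \(M\) one has \(H^n(\Lambda,M)\cong H_{3-n}(\Lambda,M)\). Moreover, there is an exact sequence of \(R\)-modules
\begin{equation}
\label{eq:diagonal}
 0\longrightarrow H^1(X,\Omega^1_X)\longrightarrow HH_0(\Lambda)\longrightarrow R\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The bundle \(\mathcal T=T\boxtimes T^\vee\) is tilting on \(X\times X\), with endomorphism algebra \(\Lambda^e=\Lambda\otimes_\C\Lambda^{\mathrm{op}}\). Thus \(\RHom(\mathcal T,-)\) is an equivalence from the derived category of \(X\times X\) to that of \(\Lambda\)-bimodules \cite[Theorem~1.8 and Proposition~2.6]{BH}. This equivalence and all the isomorphisms below are \(R\)-linear, with \(R\) acting through the first factor.

The restriction of \(\mathcal T\) to the diagonal \(\Delta\) is \(\sEnd\,T\). This bundle is self-dual under the trace pairing, and its cohomology is \(\Lambda\) in degree zero. So the equivalence sends \(\cO_\Delta\) to the bimodule \(\Lambda\), which is therefore perfect. The local Koszul resolutions of \(\cO_\Delta\), together with \(\omega_X\cong\cO_X\), give
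\[
 R\mathcal H\!\mathit{om}(\cO_\Delta,\cO_{X\times X})\cong\cO_\Delta[-3],\qquad
 \mathcal E\!\mathit{xt}^q(\cO_\Delta,\cO_\Delta)\cong(\Omega_X^q)^\vee\cong\Omega_X^{3-q}.
\]
The first formula yields isomorphisms, compatible with the action of \(\End(\mathcal T)=\Lambda^e\),
\[
 \RHom_{\Lambda^e}(\Lambda,\Lambda^e)\cong\RHom(\cO_\Delta,\mathcal T)
 \cong R\Gamma(X,\sEnd\,T)[-3]=\Lambda[-3].
\]
Since \(\Lambda\) is perfect, \(\RHom_{\Lambda^e}(\Lambda,M)\cong M\otimes^L_{\Lambda^e}\Lambda[-3]\). This is the first assertion.

In particular \(HH_0(\Lambda)\cong HH^3(\Lambda)\cong\Ext^3(\cO_\Delta,\cO_\Delta)\). The local-to-global spectral sequence for the last group has terms \(H^k(X,\Omega_X^{3-q})\). They vanish for \(k\ge2\), so it degenerates. In total degree three it gives the subobject \(H^1(X,\Omega^1_X)\) and the quotient \(H^0(X,\cO_X)=R\).
\end{proof}

\subsection{The cocenter formula}

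\begin{proposition}
\label{prop:cocenter}
\(HH_0(A)\cong H^1(X,\Omega^1_X)\).
\end{proposition}

\begin{proof}
We show that each side is the \(R\)-torsion submodule of \(HH_0(\Lambda)\). For the right side this follows from \eqref{eq:diagonal}, because \(H^1(X,\Omega_X^1)\) is supported at \(p\).

The kernel of the surjection \(HH_0(\Lambda)\to HH_0(B)\) is spanned by the classes \([xe_0y]=[e_0yxe_0]\). Since \(e_0\Lambda e_0=Re_0\), it equals \(R\cdot[e_0]\). The trace of bundle endomorphisms is an \(R\)-linear map \(HH_0(\Lambda)\to R\) that sends \([e_0]\) to \(1\). Hence \(HH_0(\Lambda)\cong R\oplus HH_0(B)\), and the torsion submodule is \(HH_0(B)\cong HH_0(A)\).
\end{proof}

\begin{proposition}
\label{prop:count}
\(\dim H^1(X,\Omega^1_X)=\NGV\).
\end{proposition}

\begin{proof}
\emph{One-forms come from \(Y\).} Near \(p\), the variety \(Y\) is a reduced hypersurface in a smooth fourfold. Its conormal sequence
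\[
 0\longrightarrow\cO_{Y,p}\longrightarrow\cO_{Y,p}^{\oplus4}\longrightarrow\Omega^1_{Y,p}\longrightarrow0
\]
shows that \(\Omega^1_{Y,p}\) has depth at least two. So the restriction of a one-form on \(X\) to \(X\setminus C=Y\setminus\{p\}\) extends to a section of \(\Omega^1_Y\). The pullback of this section agrees with the given form on a dense open set, hence everywhere. Thus \(\Omega_Y^1\to f_*\Omega^1_X\) is surjective, and so is its analytification.

\emph{The dimension is constant in the family.} It follows that every holomorphic one-form near \(C\) in \(\cX_0\) can be written as \(\sum_ja_j\,db_j\), with \(a_j,b_j\in\cO_{\cY_0,p}\). These functions extend to \(\cY\) near \(p\), so the form extends to a section of the vector bundle \(\cV=\Omega^1_{\cX/\DD}\). By \eqref{eq:les}, multiplication by \(t\) is injective on \((R^1F_*\cV)_p\). Therefore \(R^1F_*\cV\) is a free sheaf on \(\DD\) near \(0\). By \eqref{eq:les} again, its fibre at \(c\) is the sum of the stalks of \(R^1F_*\Omega^1_{\cX_c}\). For \(c=0\) this is \(H^1(X,\Omega^1_X)\).

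\emph{Each ordinary double point contributes one.} For \(c\ne0\) there are \(\NGV\) ordinary double points. Over each of them, \(F_c\) is isomorphic to the contraction of the zero section in the total space \(\pi\colon U\to\PP^1\) of \(\cO(-1)^{\oplus2}\). Consider
\[
 0\longrightarrow\pi^*\cO(-2)\longrightarrow\Omega^1_U\longrightarrow\pi^*\cO(1)^{\oplus2}\longrightarrow0.
\]
Since \(\pi_*\pi^*\cO(m)=\bigoplus_{k\ge0}\cO(m+k)^{\oplus(k+1)}\), the first cohomology groups of the outer terms are \(\C\) and \(0\). So \(\pi^*\colon H^1(\PP^1,\Omega^1_{\PP^1})\to H^1(U,\Omega^1_U)\) is surjective. It is injective because \(\pi\) has a section. Hence \(H^1(U,\Omega^1_U)=\C\).
\end{proof}

\subsection{First and second Hochschild cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
The two propositions give \(\dim HH_0(A)=\NGV\). By symmetry, \(Z(A)=H^0(A,A)\cong H^0(A,DA)=DHH_0(A)\) has the same dimension.

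It suffices to prove the inequality for \(B\). Pullback embeds the Hochschild cochains of \(B\) into the cochains of \(\Lambda\) with values in \(B\), and is bijective in degree zero. Let \(g\colon\Lambda\to B\) be a linear map whose coboundary is pulled back from \(B\). For \(x,y\in I\) we have
\[
 0=xg(y)-g(xy)+g(x)y=-g(xy).
\]
Since \(I=I^2\), the map \(g\) is itself pulled back from \(B\). It follows that \(HH^1(B)\to H^1(\Lambda,B)\) is bijective and that \(HH^2(B)\to H^2(\Lambda,B)\) is injective. Finally, Lemma~\ref{lem:diagonal} and the symmetry of \(B\) give
\[
 DH^2(\Lambda,B)\cong DH_1(\Lambda,B)\cong H^1(\Lambda,DB)\cong H^1(\Lambda,B).\qedhere
\]
\end{proof}

\section{Freeness and uniqueness with the curve projectors fixed}
\label{sec:uniqueness}

The rest of the proof is algebraic. It uses only Proposition~\ref{prop:family}, Theorem~\ref{thm:numbers} and the symmetry of \(A\).

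\subsection{Freeness from a lifted trace}

\begin{proposition}
\label{prop:free}
The sheaf \(\sA\) is free near \(0\in\DD\).
\end{proposition}

\begin{proof}
The sheaf \(\sA/[\sA,\sA]\) is the cokernel of the commutator map \(\sA\otimes_{\cO_\DD}\sA\to\sA\), so its fibres are \(HH_0(A)\) and \(HH_0(S_E)\). They all have dimension \(\NGV\), and hence the sheaf is locally free. A symmetrizing trace \(HH_0(A)\to\C\) therefore lifts, near \(0\), to an \(\cO_\DD\)-linear map \(\tau\colon\sA\to\cO_\DD\). Lift a basis of \(A\) to sections \(a_1,\ldots,a_d\). They generate \(\sA\) near \(0\) by Nakayama's lemma. They are linearly independent there, because the matrix \((\tau(a_ja_k))\) is invertible at \(0\).
\end{proof}

Comparing fibres recovers the formula \(\dim A=\sum_\beta n_\beta s_\beta^2\) of \cite{Toda,Kawamata}.

\subsection{Tangent spaces and orbits}

We treat the two law schemes together. Let \(K\) be either \(\C\cdot1\) or \(E\), and let \(X_K\) be \(X_d\) or \(X_E\) accordingly. Write \(W\) for the \(K\)-bimodule underlying \(A\). The change-of-basis group \(G_K\) consists of the bimodule automorphisms of \(W\) that fix \(K\) pointwise. For a law \(\mu\in X_K(\C)\), put \(h^n(\mu)=\dim HH^n(W,\mu)\).

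\begin{lemma}
\label{lem:orbits}
The orbits of \(G_K\) are irreducible, and there is an integer \(\kappa\) such that, for every \(\mu\in X_K(\C)\),
\[
 \dim G_K\mu=\kappa+h^0(\mu)-h^1(\mu),\qquad
 \dim T_\mu X_K=\kappa+h^0(\mu)-h^1(\mu)+h^2(\mu).
\]
The orbit of a semisimple law is open in \(X_K\).
\end{lemma}

\begin{proof}
Put \(\mathsf C^n=\Hom_{K\otimes K}((W/K)^{\otimes_Kn},W)\), where the zeroth tensor power is \(K\). These spaces do not depend on \(\mu\). Since \(K\otimes K\) is semisimple, the normalized bar resolution relative to \(K\) is a projective bimodule resolution. Hence \(\mathsf C^\bullet\), with the Hochschild differential of \(\mu\), computes \(HH^\bullet(W,\mu)\). Let \(\mathsf Z^n\) be its spaces of cocycles.

The group \(G_K\) is an open subset of the affine space \(\mathrm{id}+\mathsf C^1\), so it is irreducible of dimension \(\dim\mathsf C^1\). The stabilizer of \(\mu\) has Lie algebra \(\mathsf Z^1\), so \(\dim G_K\mu=\dim\mathsf C^1-\dim\mathsf Z^1\). Linearizing associativity gives \(T_\mu X_K=\mathsf Z^2\). Both formulas, with \(\kappa=\dim\mathsf C^1-\dim\mathsf C^0\), now follow from
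\[
 \dim\mathsf Z^1=\dim\mathsf C^0-h^0+h^1,\qquad
 \dim\mathsf Z^2=\dim\mathsf C^1-\dim\mathsf Z^1+h^2.
\]
If \(\mu\) is semisimple, then \(h^2(\mu)=0\), so the locally closed set \(G_K\mu\) has the dimension of \(T_\mu X_K\). Thus \(X_K\) is smooth of that dimension along the orbit, and the orbit is open.
\end{proof}

\subsection{Completion of the proof}

Consider a finite free marked algebra over a local \(\C\)-algebra, with marked special fibre \(A\). Its Peirce summands \(e_i(-)e_j\) are free. Choose bases of the spaces \(e_iAe_j\), including \(e_i\) when \(i=j\), and lift them, using the given idempotents as lifts of the \(e_i\). The structure constants then define a morphism from the base to \(X_E\) which sends the closed point to \(A\). We call it the \emph{structure map} of the algebra.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(iii).} The dimensions of \(HH_0(A)\) and \(Z(A)\) were found in Theorem~\ref{thm:numbers}. By Proposition~\ref{prop:free}, the algebra \(\sA\) has a structure map, which is holomorphic on a small disc. By Proposition~\ref{prop:family}, it sends each \(c\ne0\) to a law isomorphic to \(S_E\) as a marked algebra. We may thus regard \(S_E\) as a point of \(X_E\subset X_d\). For either choice of \(K\), the point \(A\) lies in the closure of the orbit \(O=G_KS_E\). Lemma~\ref{lem:orbits} and Theorem~\ref{thm:numbers} give
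\[
 \kappa+\NGV=\dim O\le\dim_AX_K\le\dim T_AX_K\le\kappa+\NGV.
\]
So \(X_K\) is smooth at \(A\) of dimension \(\dim O\), and its only component through \(A\) is \(\overline O\).

\emph{(ii).} Take \(K=E\). Since \(\mathscr D\) is \(t\)-adically complete, the \(e_i\) lift to a marking of \(\mathscr D\); fix any such lift. Two idempotent lifts \(e,e'\) of the same \(e_i\) are conjugate by the unit \(ee'+(1-e)(1-e')\), so all lifts have the same ranks.

Put \(k=\overline{\C((t))}\). A marked semisimple \(k\)-algebra is determined by the ranks of the \(e_i\) on its matrix factors. Hence \(\mathscr D\otimes k\cong S'\otimes_\C k\) as marked algebras, for some semisimple law \(S'\in X_E(\C)\). The structure map of \(\mathscr D\) therefore sends the generic point to a point \(\eta\) of the open orbit \(G_ES'\). Since \(\eta\) specializes to \(A\), part (iii) shows that \(\eta\in\overline O\). An open set that meets \(\overline O\) meets \(O\). Thus \(G_ES'=O\), which means that \(S'\cong S_E\) as marked algebras.

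\emph{(i).} Let \(\mathscr D\) be the completed stalk of \(\sA\) at \(0\). The discriminant of the regular trace form of \(\sA\) does not vanish at \(c\ne0\), so it is a nonzero power series. Hence the geometric generic fibre of \(\mathscr D\) is semisimple, and by (ii) it is \(S_E\otimes k\) as a marked algebra. By Puiseux's theorem, the isomorphism is defined over \(\C((u))\) for some root \(u\) of \(t\). It embeds \(M=\mathscr D\otimes_{\C[[t]]}\C[[u]]\) in \(S_E((u))\) as a marked subalgebra, and
\[
 u^mS_E[[u]]\subset M\subset u^{-m}S_E[[u]]
\]
for some \(m\ge0\). Define the marked \(\C[u]\)-algebra \(\mathscr P=M\cap S_E[u,u^{-1}]\). It lies between \(u^mS_E[u]\) and \(u^{-m}S_E[u]\), so it is finite free and \(\mathscr P[u^{-1}]=S_E[u,u^{-1}]\). Truncating Laurent series after degree \(m\) shows that \(M=\mathscr P+uM\), and the definition gives \(\mathscr P\cap uM=u\mathscr P\). Therefore \(\mathscr P/(u)\cong M/(u)=A\) as marked algebras.
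\end{proof}

\end{document}
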